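# From LISA Pathfinder to the open-gas limit: lowering the Brownian floor of geodesic motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impacts of residual gas dominate the free-flight acceleration budget drawn up for LISA Pathfinder, and they set the plateau of 1.74 fm s⁻²/√Hz later measured in orbit. This paper shows that most of that noise can be removed without changing the pressure, the test mass or the gaps. We express the gas force noise in an arbitrary enclosure as a variational problem and obtain rigorous bounds from it. No diffusely scattering enclosure does better than an unbounded gas. A grid electrode housing inside a closed vessel comes within a factor 1.64 of that limit in power, against about 12 for the flown housing, and loses at most 1.5% of the parallel-plate capacitance. The Brownian plateau would then fall below 0.65 fm s⁻²/√Hz, the ultimate limit being 0.50. We also derive the narrow-gap law of a solid housing with its exact coefficient. These are analytical results within the standard kinetic model, not measurements.

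## 1 Introduction

Before the launch of LISA Pathfinder (LPF), Antonucci et al. [1] projected a differential acceleration noise of 7.9 fm s⁻²/√Hz at 1 mHz in free flight, about twice the LISA requirement. Brownian noise from residual gas contributed 7.2 fm s⁻²/√Hz, or 83% of the power. The remedy proposed for LISA was a lower pressure.

In orbit, with the sensors vented to space, LPF reached (1.74 ± 0.05) fm s⁻²/√Hz above 2 mHz [2]. The analysis of the whole mission identifies this plateau, too, as Brownian [3].

The gas damping coefficient β of a test mass (TM) in an unbounded gas, β∞, is known exactly [4]. For an enclosed TM, the available results rest on simulation and approximate flow models.

- Cavalleri et al. [5] found β ≈ 15β∞ for LPF. The value drops by about 20% when the 6 mm holes in the housing are included. Torsion pendulums confirmed their simulations to about 20%.
- For a cube of side s and gap d they proposed the scaling β/β∞ ~ (s/d)²/ln(s/d), without fixing its coefficient. The logarithm is also studied in [6,7].
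- Teng et al. [8] separate β into a base term and a diffusion term, and take the diffusion time of the housing from simulation. Further simulations appear in [9].

Perforating a plate to reduce squeeze-film damping is an old idea in micromechanics [10]. What we add is a guaranteed noise level for a complete three-dimensional enclosure, the exact limit of the approach, and the sharp law for solid walls.

Sections 2 and 3 set up the model. Section 4 states the bounds, section 5 derives them, and section 6 applies them to LPF and LISA.

## 2 Principles of the model

We use the kinetic model of [4,5,7].

- The gas is collisionless and in equilibrium at pressure p and temperature T. Its molecules have mass m. For a mixture, the noise powers of the species add.
- Every surface re-emits molecules with the thermal speed distribution and the cosine law.
- The TM is convex, with surface Σ and outward normal n. The sensitive axis is x. All fixed surfaces together are called W, and they bound a finite connected volume.
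- Flight times are negligible on the time scales of the LISA band.

The one-sided power spectral density (PSD) of the force is S_F = 4k_BTβ on the low-frequency plateau.

The successive impact points of a molecule form a Markov chain on Σ∪W. Its kernel is the view factor

$$K(y,y')=\frac{\cos\vartheta\,\cos\vartheta'}{\pi\ell^2} \tag{1}$$

for mutually visible points at distance ℓ, and zero otherwise. Here ϑ and ϑ′ are the angles between the flight and the two surface normals. The kernel is symmetric and integrates to one.

We write P for the associated operator and (·,·) for the scalar product with respect to area. For y∈Σ, E_y denotes the cosine-law average over the direction ω of a ray leaving y. That ray ends at a point y′∈W.

## 3 The force noise as a variational problem

A molecule leaving the TM with velocity v gives it the impulse g = −mv_x. The time-reversed flight gives it the same impulse. Flights between fixed surfaces have g = 0.

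The speed of an emitted molecule is independent of its direction and has mean 3c/2, where c = (πk_BT/2m)^{1/2}. Put w = 3ω_x/2, and define a function b on Σ∪W by

$$(b,\varphi)=\int_\Sigma E_y\big[w\,(\varphi(y)+\varphi(y'))\big]\,dA . \tag{2}$$

The mean of g, given either the starting point or the end point y of the flight, is then −mc b(y). On Σ we have b = E_y w = n_x. In particular (b,1) = 0, so g has zero mean.

Let A be the total area. The normal and tangential components of an emitted velocity have mean squares 2k_BT/m and k_BT/m. For successive flights of one molecule, the Markov property therefore gives

$$A\langle g^2\rangle=2mk_BT\int_\Sigma(1+n_x^2)\,dA,\qquad A\langle g_0g_k\rangle=m^2c^2\,(b,P^{k-1}b)\quad(k\ge1).$$

Flights occur at the total rate νA, with ν = p/(2πmk_BT)^{1/2}. Since the impulses have zero mean, the plateau is $2\nu A[\langle g^2\rangle+2\sum_{k\ge1}\langle g_0g_k\rangle]$, that is

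$$S_F=p\Big(\frac{8mk_BT}{\pi}\Big)^{1/2}\Big[\int_\Sigma(1+n_x^2)\,dA+\frac\pi2 Z\Big],\qquad Z=(b,(1-P)^{-1}b). \tag{3}$$

The operator 1−P is symmetric and non-negative. Completing the square gives

$$Z=\sup_\varphi\,\big[2(b,\varphi)-\mathcal E(\varphi)\big]=\sup_\varphi\frac{(b,\varphi)^2}{\mathcal E(\varphi)}, \tag{4}$$

where

$$\mathcal E(\varphi)=\int_\Sigma E_y\big[(\varphi(y)-\varphi(y'))^2\big]dA+\mathcal D(\varphi),\qquad \mathcal D(\varphi)=\frac12\iint_{W\times W}K\,(\varphi(y)-\varphi(y'))^2 . \tag{5}$$

Principles of this kind are classical for Knudsen flow in tubes [11] and for reversible Markov chains [12]. Adding a constant to φ does not affect eq. (4).

In an unbounded gas no molecule returns, and Z = ∫_Σ n_x² dA. For a cube the bracket in eq. (3) is then (8+π)s², which is the result of [4]. Defining the excess Δ = Z − ∫_Σ n_x² dA, we have for a cube

$$\frac{\beta}{\beta^\infty}=1+\frac{\pi}{2(8+\pi)}\,\frac{\Delta}{s^2}. \tag{6}$$

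Adsorption cannot raise the noise above eq. (3). Suppose that a molecule stays at y for a time τ drawn from any mixture of exponential laws, and let h(y) = ⟨e^{−2πifτ}⟩. Each intermediate impact then inserts a factor h in the correlations, and Z is replaced by

$$Z_f=\mathrm{Re}\,(b,F),\qquad F=(h^{-1}-P)^{-1}b.$$

For an exponential law, h lies on the circle |h−½| = ½. For a mixture it lies in the enclosed disc, so Re h⁻¹ ≥ 1. Hence Z_f ≥ 𝓔(F). Eq. (4) gives Z_f ≤ [Z𝓔(F)]^{1/2}, and therefore Z_f ≤ Z.

Our upper bounds thus hold throughout the band, whatever the adsorption times. The lower bounds refer to the plateau.

## 4 The Brownian noise budget

Four results follow.

**(a) Universal floor.** For every convex TM and every enclosure,

$$\beta\ge\beta^\infty. \tag{7}$$

**(b) Open housing in a closed vessel.** Place a cubic TM at the centre of a spherical vessel of radius R. Let the TM and a housing of any shape lie within a concentric ball of radius r_H < R. Suppose that, from every point of the TM, the housing intercepts at most a fraction r < 1 of the cosine-law rays. Define

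$$\eta=\frac{3s^2}{4R^2},\qquad \lambda=\Big(1-\frac{r_H^2}{R^2}\Big)^2,\qquad \kappa=\frac{\eta}{\eta+\lambda},\qquad q=(1-\kappa)r .$$

Then

$$\frac{\beta}{\beta^\infty}\le 1+\frac{\pi}{2(8+\pi)}\left[\frac{21}{2}\kappa+\frac{43}{2}q+\frac{2(2\kappa+\frac52q)^2+9q^2}{1-\kappa-q}\right]. \tag{8}$$

This bound does not diverge as the gaps close. Table 1 evaluates it for the LPF dimensions: s = 46 mm and gaps of 4.0, 2.9 and 3.5 mm [5], so that r_H = 45.85 mm for a thin housing.

**Table 1.** Upper bounds on β/β∞ from eq. (8), rounded upwards.

| | R = 75 mm | R = 100 mm | R = 120 mm | R → ∞ |
|---|---|---|---|---|
| κ | 0.419 | 0.203 | 0.132 | 0 |
| r = 0.12 | 2.41 | 1.78 | **1.64** | 1.42 |
| r = 0.25 | 3.06 | 2.38 | 2.23 | 2.02 |
| r = 0.50 | 5.25 | 4.41 | 4.25 | 4.04 |

**(c) Grid electrodes.** Make the housing walls from a thin square grid of pitch a and strip width t. Let d be the smallest gap and ε = √2 a/d ≤ 1. Then one may take

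$$r=\big[1-(1-t/a)^2\big]\,e^{3\varepsilon/2}(1+\varepsilon)^2 . \tag{9}$$

In the parallel-plate approximation, with the vessel at distance D behind the grid, the capacitances per unit area obey

$$\frac{C_{\rm TM\text{-}grid}}{\varepsilon_0/d}\ge1-\frac{\Lambda}{2d}-\frac{\Lambda}{2D},\qquad \frac{C_{\rm TM\text{-}vessel}}{\varepsilon_0/d}\le\frac{\Lambda}{2D},\qquad \Lambda=\frac a\pi\ln\frac1{\sin(\pi t/2a)} . \tag{10}$$

Our reference design has a = 0.1 mm, t = 5 μm and R = 120 mm, so that D > 70 mm. It gives r < 0.116 and Λ = 0.081 mm. Thus **β ≤ 1.64β∞**, the capacitance loss is below 1.5%, and the relative leakage from the vessel is below 6×10⁻⁴.

Now let t/a → 0, a ln(a/t) → 0 and R → ∞. The right side of eq. (8) tends to 1 and the capacitance tends to that of a solid electrode. So β∞ is the exact infimum of the damping at any gap, even if almost the full capacitance must be kept.

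**(d) Solid housing.** Let the housing be a closed box, with gaps δ_x d, δ_y d and δ_z d, where the δ's are fixed. As d/s → 0,

$$\frac{\beta}{\beta^\infty}=\frac{2\pi Q}{8+\pi}\,\frac{(s/d)^2}{\ln(s/d)}\,[1+o(1)],\qquad Q=\max_u\int\big(2n_xu-\delta^2|\nabla u|^2\big)\,dA . \tag{11}$$

The integral is over the surface of the unit cube, and δ takes on each face the value for that face. With α = δ_y²/(δ_y²+δ_z²),

$$Q=\frac1{2(\delta_y^2+\delta_z^2)}+\frac{\gamma}{\delta_x^2},\qquad 0.0702\le\gamma\le\frac{\alpha^2+(1-\alpha)^2}{6}. \tag{12}$$

For equal gaps d, the coefficient in eq. (11) lies between 0.180 and 0.188.

For the LPF gaps, with the mean gap in the logarithm, the leading term is between 13 and 14. The simulated value is about 15 [5]. This comparison is only indicative, since we do not bound the remainder at that aspect ratio.

## 5 Derivation of the budget

### 5.1 *The floor*

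In eq. (4), write φ = n_x + ξ on Σ and φ = ψ on W. Put X = w + n_x. Using eqs. (2) and (5) and E_y w = n_x, we obtain

$$\Delta=\sup_{\xi,\psi}\left\{\int_\Sigma\Big(E_y\big[2(X+\xi)\psi(y')-\psi(y')^2\big]-\xi^2\Big)dA-\mathcal D(\psi)\right\}. \tag{13}$$

The choice ξ = ψ = 0 gives Δ ≥ 0, which is eq. (7).

### 5.2 *The open housing*

#### *5.2.1 Mixing in the vessel*

Since constants are immaterial, we may take ψ to have zero mean on the vessel wall V. In 𝓓 we keep only the flights from V to V that miss the ball of radius r_H.

For these flights K = 1/(4πR²). With μ = r_H²/R², they are the flights whose central angle has cosine above u₀ = 2μ−1. The resulting quadratic form is diagonal in spherical harmonics. For degree l ≥ 1 its eigenvalue is

$$\frac12\int_{u_0}^1(1-P_l(u))\,du=(1-\mu)-\frac{(1-u_0^2)\,P_l'(u_0)}{2l(l+1)}\ \ge\ (1-\mu)^2 .$$

The equality follows from Legendre's equation. The inequality uses |P_l′| ≤ l(l+1)/2 and 1−u₀² = 4μ(1−μ). Hence 𝓓(ψ) ≥ λ∫_V ψ² dA.

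The TM lies in a ball of radius √3 s/2, whose view factor from any point of V is η. By the symmetry of K,

$$\int_\Sigma E_y\big[\psi(y')^2\,1_{y'\in V}\big]dA\le\eta\int_V\psi^2dA\le\frac\eta\lambda\,\mathcal D(\psi). \tag{14}$$

#### *5.2.2 Elimination of the walls*

We now bound eq. (13) ray by ray. On a ray ending on the housing,

$$2(X+\xi)\psi-\psi^2\le(X+\xi)^2 .$$

On a ray ending on the vessel, eq. (14) supplies an extra term −(λ/η)ψ², and

$$2(X+\xi)\psi-(1+\lambda/\eta)\psi^2\le\kappa(X+\xi)^2 .$$

Let θ equal 1 on rays of the first kind and κ on rays of the second. The integrand in eq. (13) can then be replaced by E_y[θ(X+ξ)²] − ξ². Maximizing over ξ at each point gives

$$\Delta\le\int_\Sigma\left\{E_y[\theta X^2]+\frac{(E_y[\theta X])^2}{1-E_y\theta}\right\}dA . \tag{15}$$

Only direct lines of sight from the TM enter this expression. All multiple scattering within the housing has been accounted for.

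For the cube, the cosine law gives:

- on the two x faces, |E_yX| = 2, E_yX² = 33/8 and |X| ≤ 5/2;
- on the four other faces, E_yX = 0, E_yX² = 9/16 and |X| ≤ 3/2.

Write θ = κ + (1−κ)1_H, where 1_H marks the rays that end on the housing. Then

$$E_y[\theta X^2]\le\kappa E_yX^2+q\max X^2,\qquad |E_y[\theta X]|\le\kappa|E_yX|+q\max|X|,\qquad E_y\theta\le\kappa+q .$$

Summing eq. (15) over the six faces and using eq. (6) gives eq. (8).

### 5.3 *Grid electrodes*

#### *5.3.1 Blocked fraction*

Tile the walls with the cells of the grid. Each cell has solid fraction r₀ = 1−(1−t/a)² and diameter εd.

A wall at normal distance z ≥ d from a point of the TM has solid-angle density z/ℓ³. Along the wall, the gradient of ln ℓ⁻³ is at most 3/(2z). Across one cell, therefore, the density varies by at most a factor e^{3ε/2}, and the direction ω varies by at most ε. It follows that

$$\int_{\text{solid part of cell}}(n\cdot\omega)_+\,d\omega\le r_0\,e^{3\varepsilon/2}\int_{\rm cell}(n\cdot\omega+\varepsilon)_+\,d\omega .$$

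The last integral, summed over all cells, equals π(1+ε)². Dividing by π gives eq. (9).

#### *5.3.2 Capacitance*

Put the grid in the plane z = 0, the TM at z = d and the vessel at z = −D. Let U be the potential when the TM is at unit potential and the rest is grounded. Consider the classical strip-grating potential [13],

$$G(y,z)=\frac a\pi\,\mathrm{Re}\,\operatorname{arccosh}\frac{\sin[\pi(y+iz)/a]}{\sin(\pi t/2a)} .$$

It vanishes on one family of strips of the grid, and is positive and harmonic elsewhere. The difference G − |z| tends to Λ at large |z|. On each side of the grid this difference is bounded and harmonic, so it is non-negative and its average over a period is Λ.

The function (G+z)/2d is at least 1 on the TM and non-negative on the grid and the vessel. By the maximum principle, 0 ≤ U ≤ (G+z)/2d. The mean Ū of U in the plane of the grid is therefore at most Λ/2d.

The plane average of U is linear in z on each side of the grid. The two capacitances are thus

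$$C_{\rm TM\text{-}vessel}=\varepsilon_0\,\frac{\bar U}{D},\qquad C_{\rm TM\text{-}grid}=\varepsilon_0\Big[\frac{1-\bar U}{d}-\frac{\bar U}{D}\Big],$$

and eq. (10) follows.

### 5.4 *The solid housing*

Set s = 1 and L = ln(1/d). Constants C are independent of d, and ‖·‖ is the L² norm. By eq. (3), it suffices to prove that d²LZ → 4Q. The argument is a passage from a nonlocal to a local energy, in the spirit of [14], in which the edges need separate care.

Between a face F and the opposite wall W_F, at gap d_F, the kernel is k(z) = d_F²/[π(d_F²+|z|²)²], where z is the in-plane displacement. For ρ ≥ d_F,

$$I_F(\rho)\equiv\int_{|z|<\rho}k\,z_1^2\,d^2z=d_F^2\Big[\ln\frac{\rho}{d_F}+O(1)\Big],\qquad\int_{|z|<\rho}k\,|z|^3d^2z\le2d_F^2\rho . \tag{16}$$

Eq. (2) and the Cauchy–Schwarz inequality also give

$$\Big|(b,\varphi)-2\int_\Sigma n_x\varphi\,dA\Big|\le C\,\mathcal E(\varphi)^{1/2}. \tag{17}$$

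#### *5.4.1 Lower bound*

Let u be continuous and piecewise linear on a fixed triangulation of Σ. Extend it to a Lipschitz function φ by giving each wall point the value at the nearest point of the cube.

Consider first the flights from F to W_F, and put σ = 1/L.

- Those that start farther than σ from all edges of the triangulation and have |z| < σ contribute I_F(σ)|∇u|² per unit area.
- Those that start closer contribute O(σd²L) in total.
- Those with |z| > σ contribute O(d² ln L).

Next we show that all other flights contribute O(d²). It is enough to bound their integral of Kℓ².

Cover the gas volume by six overlapping slabs. Each lies between the plane of a face F and W_F, and extends to the side walls. A flight meets a slab in a complete chord of length ℓ_F, or not at all, and ℓ² ≤ 6Σ_Fℓ_F². Since K dA dA′ is the invariant measure on lines, each term can be evaluated with the kernel (1) of the slab itself.

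For the flights in question, each chord is of one of three types.

- It joins a narrow side of the slab to a wide face. Then Kℓ_F² ≤ d_F/(πℓ_F), and the total is O(d²).
- It joins two narrow sides. Then Kℓ_F² ≤ 1/π, and the total is O(d²).
- It joins W_F to the frame of area O(d) that surrounds F. The total is O(d³L).

Hence 𝓔(φ) = d²L[∫δ²|∇u|² dA + o(1)]. Eqs. (4) and (17) now give

$$\liminf\, d^2LZ\ge\frac{4\,(\int n_xu\,dA)^2}{\int\delta^2|\nabla u|^2dA}.$$

Piecewise linear functions are dense in H¹(Σ), so the supremum of the right side is 4Q.

#### *5.4.2 Control across the edges*

Now let φ be arbitrary, scaled so that 𝓔(φ) = d²L.

Any two points y₁, y₂∈Σ with |y₁−y₂| < d see a common wall patch of area at least d²/C, on which both kernels exceed 1/(Cd²). For points on the same face, take a patch directly opposite. For points on adjacent faces F and F′, take a patch of W_F lying between d_{F′}/2 and d_{F′} beyond the plane of F′.

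Compare φ(y₁) and φ(y₂) with the values of φ on this patch, and average over it. This gives

$$d^{-2}\iint_{|y_1-y_2|<d}(\varphi(y_1)-\varphi(y_2))^2\,dA_1dA_2\le C\,\mathcal E(\varphi). \tag{18}$$

Let φ̃(y) be the average of φ over Σ with weight proportional to (d−|y−y₁|)₊. The normalized weight is O(d⁻²), and its gradient in y is O(d⁻³) with zero integral. Eq. (18) therefore bounds both φ−φ̃ and ∇φ̃. Subtracting a constant from φ and using the Poincaré inequality on Σ, we obtain

$$\|\varphi-\tilde\varphi\|\le Cd\sqrt L,\qquad\|\nabla\tilde\varphi\|\le C\sqrt L,\qquad\|\varphi\|\le C\sqrt L . \tag{19}$$

#### *5.4.3 Upper bound*

Call a tangent field J admissible if ∫J·∇v dA = ∫n_x v dA for all v∈H¹(Σ). By duality, Q is the minimum of ‖J/δ‖² over admissible fields.

One admissible field, J₀, is the following:

- on the faces x = ±½, its (y,z) components are ∓(αy, (1−α)z);
- on the y faces, it points along +x with magnitude α/2;
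- on the z faces, it points along +x with magnitude (1−α)/2.

Since Σ is simply connected, every admissible field has the form J₀ + n×∇Ψ with Ψ∈H¹(Σ). Approximating Ψ by a piecewise linear function, we can fix, for any ε′ > 0, a piecewise affine admissible J with ‖J/δ‖² ≤ Q+ε′.

Put σ = L⁻² and ρ = L⁻⁵. Multiply J by a smooth cutoff that vanishes within σ of all edges of its triangulation and equals 1 beyond 2σ. Call the result Y. Its derivatives of order j are O(σ⁻ʲ), and ‖J−Y‖ ≤ C√σ. By eq. (19),

$$\int n_x\varphi\,dA=\int J\cdot\nabla\tilde\varphi\,dA+o(1)=\int Y\cdot\nabla\tilde\varphi\,dA+o(1)=-\sum_F\int_F\varphi\,\mathrm{div}\,Y\,dA+o(1). \tag{20}$$

The three errors are O(d√L), O(√(σL)) and O(d√L/σ).

For each face consider

$$B_F=\int_F dA\int_{|z|<\rho}d^2z\;k(z)\;z\cdot Y(y+z)\,\big[\varphi(y')-\varphi(y)\big],$$

where y′ is the point of W_F opposite y+z.

At fixed y′, the term in φ(y′) is odd in z and integrates to zero. In the other term, expand Y about y and use eq. (16):

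$$B_F=-I_F(\rho)\int_F\varphi\,\mathrm{div}\,Y\,dA+O(d^2\rho\,\sigma^{-2}\|\varphi\|).$$

On the other hand, Cauchy–Schwarz gives B_F² ≤ I_F(ρ)‖Y‖_F² 𝓔_F. Here 𝓔_F is the part of 𝓔 due to flights from F to W_F, and Σ_F𝓔_F ≤ d²L.

We have I_F(ρ) = δ_F²d²L[1+o(1)], and the error term divided by I_F(ρ) is O(L^{−3/2}). Summing over the faces in eq. (20) gives

$$\Big|\int n_x\varphi\,dA\Big|\le\|J/\delta\|+o(1),$$

uniformly in φ. By eqs. (4) and (17), lim sup d²LZ ≤ 4(Q+ε′). Since ε′ is arbitrary, eq. (11) is proved.

#### *5.4.4 The coefficient*

Evaluating ‖J₀/δ‖² gives the upper bound in eq. (12).

For the lower bound, take u = x/[2(δ_y²+δ_z²)], and add ±u_T/δ_x² on the faces x = ±½. Here u_T solves −∇²u_T = 1 on the unit square and vanishes on its boundary. This trial function gives γ ≥ 2∫u_T dA. The classical torsion constant of the square [15] is 4∫u_T dA = 0.14058, which completes the proof of eq. (12).

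## 6 Extrapolating to LISA

### 6.1 *Performance at unchanged pressure*

The ratio β/β∞ does not depend on pressure, temperature or gas species. For the flown housing we take 12, the lower of the two values implied by [5]. This baseline is a published simulation result, and the figures below inherit its uncertainty. Table 1 does not depend on it.

The reference design then lowers the Brownian PSD by at least a factor 12/1.64 = 7.3. By eq. (7), no enclosure can gain more than a factor 12. Table 2 shows the consequences, with all other noise sources held fixed.

**Table 2.** Differential acceleration noise, in fm s⁻²/√Hz.

| Quantity | Published | Reference design | Limit for any enclosure |
|---|---|---|---|
| Brownian term at 10⁻⁵ Pa [1] | 7.2 | ≤ 2.7 | 2.1 |
| Other free-flight terms at 1 mHz [1] | 3.3 | 3.3 | 3.3 |
| Free-flight total at 1 mHz [1] | 7.9 | ≤ 4.21 | 3.9 |
| Flight plateau, taken as Brownian [2,3] | 1.74 | ≤ 0.65 | 0.50 |

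The requirement used in [1] is 3√2 ≈ 4.24 fm s⁻²/√Hz. At 1 mHz, the factor of two by which that budget exceeded it is removed with no improvement in vacuum.

Alternatively, a given Brownian allocation tolerates a pressure 7.3 times higher. The target of 5×10⁻⁷ Pa set in [1] becomes 3.6×10⁻⁶ Pa. A smaller vessel, 15 cm in diameter, still gains almost a factor 5 in power.

### 6.2 *Requirements on the hardware*

The bounds concern gas damping, and they do not amount to a qualified sensor design.

- The reference grid has negligible thickness and no supports. Thickness and frames increase r, and are covered by eq. (8), or point by point by eq. (15). Supports that cross the vessel also require λ to be re-evaluated.
- The vessel must take over the thermal shielding now provided by the housing. We have not assessed thermal-gradient forces, outgassing, patch potentials on the grid, discharging or launch loads.
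- The gain is relative to the standard model of the flown sensor, in which adsorption delays are short on the time scales of the band. Very long delays would leave Table 1 valid but would lower the baseline.
- Non-Brownian noise is not reduced by this mechanism. This includes any residual part of the measured plateau and the partly unexplained excess below 1 mHz [3].

## 7 Conclusions

Within the kinetic model used for LPF, the excess gas noise of an enclosed test mass is not an unavoidable cost of narrow capacitive gaps. A solid housing follows eq. (11), whereas a grid housing can approach the exact lower limit β∞ at any gap.

For the LPF dimensions, an explicit design is guaranteed to lie within 29% of that limit in amplitude. At the pressure already reached in orbit, this corresponds to a Brownian plateau below 0.65 fm s⁻²/√Hz, compared with the 1.74 measured.

**Acronyms**

LPF LISA Pathfinder

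PSD Power Spectral Density

TM Test Mass
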